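\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{problem}{Problem}
\newtheorem*{corollary_}{Corollary}
\newtheorem*{theorem_A}{Theorem A}
\newtheorem*{theorem_B}{Theorem B}
\newtheorem*{theorem_C}{Theorem C}
\newtheorem*{definition_}{Definition}

\newcommand{\cro}{{\mbox{\sc cr}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Spectral stability and random decay of crossing numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $S(G)$ be the crossing number of a weighted graph $G$ plus the sum of the squares of its degrees. We prove that for every $\eps>0$ there is a $\delta>0$, independent of the number of vertices, such that $S(H)=(1\pm\eps)S(G)$ whenever the Laplacians of $G$ and $H$ agree up to a factor $1\pm\delta$. In particular, spectral sparsifiers preserve $S$. We use this to determine how the crossing number decays when each edge is kept with a fixed probability $p$. With high probability, a constant fraction of the crossing number survives in every graph with $n$ vertices and $m\gg n^{4/3}$ edges, and the fraction is $p^2+o(1)$ if $m\gg n^{3/2}$. Both thresholds are best possible. This answers two questions of \v Cern\'y, Kyn\v cl and G.~T\'oth.
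\end{abstract}

\section{Introduction}

Throughout, $n$ and $m$ stand for the numbers of vertices and edges of a graph $G$, and $\cro(G)$ for its crossing number, the smallest number of crossings in a drawing of $G$ in the plane. Graphs are simple and unweighted unless we say otherwise. The crossing number is unstable: the deletion of one edge can take it from any value to zero. This paper is about the changes to a graph under which it is stable.

The first result of this kind is due to Richter and Thomassen \cite{RT93}, who found in every graph an edge whose deletion preserves $2/5$ of the crossing number, up to an additive constant. The fraction has since been raised to $1/2-o(1)$ \cite{BT22} and to $2/3$ \cite{CGHMW}; see also \cite{BLS}. Fox and Cs.~T\'oth \cite{FT08} deleted a constant fraction of the edges, and \v Cern\'y, Kyn\v cl and G.~T\'oth strengthened their result as follows.

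\begin{theorem_A}[\cite{CKT}]
Fix $\eps,\gamma>0$. If $n$ is large enough and $m\ge n^{1+\eps}$, then some set of at least $\eps\gamma m/1224$ edges can be deleted from $G$ so that the crossing number remains at least $(1-\gamma)\cro(G)$.
\end{theorem_A}

The edges in Theorem A are carefully chosen. Let $G_p$ be the \emph{random} subgraph in which each edge is kept independently with probability $p$. Clearly $\E\,\cro(G_p)\le p^2\cro(G)$. It is shown in \cite{CKT} that $\cro(G_p)$ can be $o(\cro(G))$ when $m\le n^{4/3-\eps}$, and two questions are raised there about graphs with more than $n^{4/3+\eps}$ edges. Is only a small fraction of the crossing number lost when $p$ is close to $1$? Does at least a constant fraction survive \cite[Problem 1]{CKT}?

Two general tools are available for comparing crossing numbers. The first is the embedding method of Leighton \cite{L83}, used in \cite{RT93,FT08,CKT}, in which the edges of one graph are drawn along paths of the other. It loses the square of the congestion. The second is a theorem of Sol\'e-Pi \cite{SP}, which followed work of Fox, Pach and Suk \cite{FPS} on straight-line drawings: graphs at cut distance $o(1)$ have crossing numbers that differ by $o(n^4)$. It is informative only for dense graphs. Our main result is a comparison theorem that is asymptotically exact and applies at every density.

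A \emph{weighted graph} $G$ on a finite set $V$ assigns a weight $w(uv)\ge0$ to each pair of vertices; its edges are the pairs of positive weight. A crossing of edges $e$ and $e'$ costs $w(e)w(e')$, and $\cro(G)$ is the least cost of a drawing. With $d_G(v)=\sum_u w(uv)$, put
$$\sigma(G)=\sum_{v}d_G(v)^2,\qquad S(G)=\cro(G)+\sigma(G),\qquad Q_G(f)=\sum_{uv}w(uv)\bigl(f(u)-f(v)\bigr)^2,$$
where $f\in\mathbb R^V$. Thus $Q_G$ is the quadratic form of the Laplacian of $G$. Multiplying all weights by $t$ gives a graph $tG$ with $S(tG)=t^2S(G)$.

\begin{theorem}\label{t_spectral}
There is an absolute constant $C$, and for every $\eps>0$ there is a $\delta>0$, such that the following hold for all weighted graphs $G$ and $H$ on a common vertex set.
\begin{enumerate}
\item[(a)] If $Q_H\le Q_G$, then $S(H)\le C\,S(G)$.
\item[(b)] If $(1-\delta)Q_G\le Q_H\le(1+\delta)Q_G$, then $(1-\eps)S(G)\le S(H)\le(1+\eps)S(G)$.
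\end{enumerate}
\end{theorem}

The embedding method, together with the flow-cut theorem of \cite{LLR}, gives (a) with $O(\log^2n)$ in place of $C$. The hypothesis of (b) is spectral approximation in the sense of Spielman and Teng \cite{ST11}. A term such as $\sigma$ is necessary, since a connected planar graph can be made nonplanar by edges of arbitrarily small weight. This term is $o(\cro(G))$ for regular graphs of growing degree, by the crossing lemma, and for all graphs with $m/n^{4/3}\to\infty$, by Lemma~\ref{l_degrees} below.

\begin{corollary_}
(a) Every weighted graph $G$ has a reweighted subgraph $H$ with $O_\eps(n)$ edges such that $|S(H)-S(G)|\le\eps S(G)$.

(b) If $G$ is $d$-regular and all its adjacency eigenvalues except the largest are $o(d)$ in absolute value, then $\cro(G)=(1+o(1))(d/n)^2\cro(K_n)$.
\end{corollary_}

Indeed, Batson, Spielman and Srivastava \cite{BSS} find a reweighted subgraph with $O(n/\delta^2)$ edges that satisfies the hypothesis of Theorem~\ref{t_spectral}(b), which gives (a). For (b), compare $G$ with $\frac dnK_n$; both graphs have $\sigma\le nd^2=o(n^2d^2)$.

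Our main application is to random subgraphs.

\begin{theorem}\label{t_random}
There is an absolute constant $c>0$, and for every $\eps>0$ there is a $C_\eps$, such that for every graph $G$ and every $p\in(0,1]$, each of the following holds with probability at least $1-e^{-n}$.
\begin{enumerate}
\item[(a)] $\cro(G_p)\ge cp^2\cro(G)-n^2$.
\item[(b)] $|\cro(G_p)-p^2\cro(G)|\le\eps p^2\cro(G)+C_\eps n(pm+n)$.
\end{enumerate}
\end{theorem}

The crossing lemma says that $\cro(G)\ge m^3/(64n^2)$ for $m\ge4n$. Hence, for a suitable absolute constant $C$, with high probability
\begin{align*}
\cro(G_p)&\ge\tfrac c2\,p^2\cro(G)&&\text{if }\ p^2m^3\ge Cn^4,\\
\cro(G_p)&=(1+o(1))\,p^2\cro(G)&&\text{if }\ pm^2/n^3\to\infty .
\end{align*}
The first line solves Problem 1 of \cite{CKT}. For $G=K_n$, the second line says that $\cro(G(n,p))\sim p^2\cro(K_n)$ whenever $pn\to\infty$. Spencer and G.~T\'oth \cite{ST02} had found the order of magnitude of $\cro(G(n,p))$, and an asymptotic formula of this kind for the rectilinear crossing number.

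For fixed $p$, the two conditions read $m\ge C(p)n^{4/3}$ and $m\gg n^{3/2}$. Neither can be relaxed.

\begin{theorem}\label{t_sharp}
There is an absolute constant $c>0$ with the following property. Fix $p\in(0,1)$ and let $m=m(n)\ge n$. There are graphs $G$ with $\Theta(n)$ vertices and $\Theta(m)$ edges such that, with high probability,
\begin{enumerate}
\item[(a)] $\cro(G_p)=o(\cro(G))$, provided that $m=o(n^{4/3})$;
\item[(b)] $\cro(G_p)\le(1-c)p^2\cro(G)$, provided that $m=o(n^{3/2})$.
\end{enumerate}
\end{theorem}

Part (a) is the construction of \cite{CKT} with different parameters. Part (b) is new. It shows that the other question of \cite{CKT} has a negative answer up to $n^{3/2}$ edges: deleting an arbitrarily small constant fraction of the edges at random can destroy a fixed fraction of the crossing number. Beyond $n^{3/2}$ the answer is positive, by Theorem~\ref{t_random}.

\section{Proof of Theorem~\ref{t_spectral}}

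We first reduce the comparison of two crossing numbers to the comparison of two sums of distances in a single planar graph. Then we approximate these distances by signed combinations of the expressions $(f(u)-f(v))^2$.

In a drawing, no edge passes through a vertex, edges have finitely many common interior points, each of these is a proper crossing, and no three edges cross at one point. A self-crossing of an edge can always be removed by cutting out a loop. Minima of costs are attained, because the cost takes only finitely many values below any bound. For a symmetric function $\varphi$ on $V\times V$, we write $G[\varphi]=\sum_{uv}w(uv)\varphi(u,v)$.

\begin{definition_}
In a drawing of a weighted multigraph, the crossing distance $\rho(u,v)$ is the least total weight of the edges crossed, counted with multiplicity, by a curve from $u$ to $v$ whose interior avoids all vertices and crossings. Here $u$ and $v$ are vertices or points inside faces.
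\end{definition_}

Let $G+H$ be the multigraph formed by the edges of $G$ and those of $H$, with parallel edges kept separate.

\begin{lemma}\label{l_mean}
For any weighted graphs $G$ and $H$ on $V$ there is a drawing of $G+H$ whose crossing distance satisfies
$$\cro(H)-\cro(G)\le\tfrac12\bigl(H[\rho]-G[\rho]\bigr).$$
\end{lemma}

\begin{proof}
Fix an optimal drawing of $G$, and add the edges of $H$ so that the total cost is as small as possible. Let $a$ be the cost of the crossings between $G$ and $H$, and let $b\ge\cro(H)$ be the cost of the crossings within $H$. For an edge $e=uv$ of $G+H$, let $x(e)$ be the total weight of the edges crossing it, with multiplicity.

A curve running alongside $e$ shows that $\rho(u,v)\le x(e)$. If $e$ belongs to $H$, then equality holds, since otherwise we could redraw $e$ and lower the cost. Multiplying by the weights and summing, we get $G[\rho]\le2\cro(G)+a$ and $H[\rho]=2b+a$. The term $a$ cancels in the difference.
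\end{proof}

A \emph{planar metric} $(X,d)$ is the shortest path metric of a finite connected planar graph with positive edge lengths. We use two known facts about such metrics.

\begin{theorem_B}[{\cite[Theorem 1.2]{CCLMST}}]
For every $\eta\in(0,1)$ and every planar metric $(X,d)$ there are $O(\eta^{-3}\log(2/\eta))$ edge-weighted trees $T$, each containing $X$ among its vertices, such that $d(x,y)\le\min_Td_T(x,y)\le(1+\eta)d(x,y)$ for all $x,y\in X$.
\end{theorem_B}

\begin{theorem_C}[\cite{KPR}, see also \cite{FT03}]
There is an absolute constant $\beta$ such that for every planar metric $(X,d)$ and every $s>0$, some random partition of $X$ into sets of diameter at most $s$ separates each pair $x,y$ with probability at most $\beta d(x,y)/s$.
\end{theorem_C}

We say that a function $K$ on $X\times X$ has an \emph{expansion of mass $A$} if it is a finite sum
$$K(x,y)=\sum_j\lambda_jf_j(x)g_j(y),\qquad\text{where }\sum_j|\lambda_j|\le A\text{ and }f_j,g_j\colon X\to[-1,1].$$
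The functions $f_j,g_j$ are its \emph{factors}. The product of expansions of masses $A$ and $A'$ is an expansion of mass $AA'$.

\begin{lemma}\label{l_kernel}
Let $k\ge6$ be an integer and $\eta=1/k$. There is an $A_1=A_1(k)$ such that for every planar metric $(X,d)$ and every $R>0$ there is a symmetric function $K\colon X\times X\to[0,1]$ with the following properties.
\begin{enumerate}
\item[(i)] $K(x,y)=0$ if $d(x,y)\le(1-3\eta)R$, and $K(x,y)=1$ if $d(x,y)>(1+6\eta)R$.
\item[(ii)] $K$ has an expansion of mass $A_1$ whose factors are $(A_1/R)$-Lipschitz.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $s=\eta R$. Root each tree $T$ of Theorem B and regard its edges as segments. Let $h(x)$ be the distance of $x$ from the root. For $i\ge0$, let $a^T_i(x)$ be the point on the path from $x$ to the root whose distance from the root is $s\cdot\max(\lfloor h(x)/s\rfloor-i,0)$. Define
$$K_0(x,y)=\prod_T\ \prod_{i+j\le k+2}\mathbf 1\bigl[a^T_i(x)\ne a^T_j(y)\bigr].$$
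We have $d_T(x,a_i^T(x))\le(i+1)s$. So $K_0(x,y)=0$ implies $d(x,y)\le(k+4)s=(1+4\eta)R$.

Conversely, suppose that $d(x,y)\le(1-\eta)R$. Then $d_T(x,y)\le ks$ for some $T$. Let $z$ be the lowest common ancestor of $x$ and $y$ in $T$. We have $a_0^T(z)=a_i^T(x)=a_j^T(y)$ for some $i\le d_T(x,z)/s+1$ and $j\le d_T(y,z)/s+1$. Hence $K_0(x,y)=0$.

If $\chi$ assigns independent uniform signs to the finitely many points involved, then
$$\mathbf 1\bigl[a^T_i(x)\ne a^T_j(y)\bigr]=1-\E\,\chi(a^T_i(x))\,\chi(a^T_j(y)),$$
and this is an expansion of mass $2$. Thus $K_0$ has an expansion whose mass is bounded in terms of $k$.

It remains to make the factors Lipschitz. Take the random partition of Theorem C, choose a representative of each class, and let $\pi(x)$ represent the class of $x$. Let $\pi'$ be an independent copy of $\pi$, and put $K(x,y)=\E\,K_0(\pi(x),\pi'(y))$. This function is symmetric. It satisfies (i), because $\pi$ and $\pi'$ move points by at most $\eta R$. An expansion of $K$ is obtained from that of $K_0$ by replacing each factor $f$ with $x\mapsto\E f(\pi(x))$, which is $(2\beta/s)$-Lipschitz.
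\end{proof}

The crossing distance between vertices need not satisfy the triangle inequality, and this is where the degrees enter. Given a drawing of a weighted multigraph with degrees $\Delta(v)$, put
$$r(u,v)=\rho(u,v)+\Delta(u)+\Delta(v).$$

\begin{lemma}\label{l_compare}
For every $\eps>0$ there is an $A\ge1$ with the following property. Let $\delta>0$, and let $G,H$ be weighted graphs on $V$ with $|Q_H-Q_G|\le\delta Q_G$. Then for every drawing of any weighted multigraph on $V$,
$$H[\rho]\le G[\rho]+(\eps+A\delta)\,G[r].$$
\end{lemma}

\begin{proof}
Choose an integer $k\ge\max(6,19/\eps)$ and let $\eta=1/k$. Let $X$ be the set of faces of the drawing. The crossings cut the edges into pieces. For each piece of an edge $e$, join the faces on its two sides by a dual edge whose length is the weight of $e$. This gives a planar metric $(X,d)$, and $\rho(u,v)$ is the least distance between a face at $u$ and a face at $v$.

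The faces around $v$ form a closed dual walk of length $\Delta(v)$. Cutting it into $k$ equal arcs, we find faces $v^1,\dots,v^k$ at $v$, not necessarily distinct, such that every face at $v$ is within distance $\eta\Delta(v)$ of one of them. Let $\rho'(u,v)=\min_{i,j}d(u^i,v^j)$. Then
\begin{equation}\label{e_portal}
\rho\le\rho'\le\rho+\eta r\qquad\text{and}\qquad d(u^i,v^j)\le r(u,v)\ \text{ for all }i,j.
\end{equation}

Fix $R>0$, take $K$ from Lemma~\ref{l_kernel}, and define $\kappa\colon V\times V\to[0,1]$ by
$$\kappa(u,v)=\prod_{i,j=1}^kK(u^i,v^j).$$
This function is symmetric. It equals $1$ if $\rho'(u,v)>(1+6\eta)R$. It vanishes if $\rho'(u,v)\le(1-3\eta)R$, and in particular if $u=v$. Multiplying out, we get an expansion $\kappa(u,v)=\sum_j\lambda_jf_j(u)g_j(v)$ of mass $A_1^{k^2}$. Each of its factors is a product of $k^2$ functions $u\mapsto f(u^i)$, where $f$ is a factor of $K$. By \eqref{e_portal}, its values at $u$ and $v$ differ by at most $\min(2,k^2A_1r(u,v)/R)$.

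Since $\kappa$ is symmetric and vanishes on the diagonal,
$$\kappa(u,v)=-\frac12\sum_j\lambda_j\bigl(f_j(u)-f_j(v)\bigr)\bigl(g_j(u)-g_j(v)\bigr).$$
Apply the identity $ab=(\frac{a+b}2)^2-(\frac{a-b}2)^2$ to each term. For some $A_2=A_2(k)\ge1$ we obtain
$$\kappa(u,v)=\sum_j\mu_j\bigl(h_j(u)-h_j(v)\bigr)^2,$$
where $\sum_j|\mu_j|\le A_2$ and $|h_j(u)-h_j(v)|\le A_2\min(1,r(u,v)/R)$. Therefore
$$H[\kappa]-G[\kappa]=\sum_j\mu_j\bigl(Q_H(h_j)-Q_G(h_j)\bigr)\le\delta A_2^3\,G\bigl[\min(1,r^2/R^2)\bigr],$$
and so
$$H\bigl[\mathbf 1_{\rho'>(1+6\eta)R}\bigr]\le G\bigl[\mathbf 1_{\rho'>(1-3\eta)R}\bigr]+\delta A_2^3\,G\bigl[\min(1,r^2/R^2)\bigr].$$

Now integrate over $R\in(0,\infty)$. As $\int_0^\infty\min(1,r^2/R^2)\,dR=2r$, we get
$$\frac{H[\rho']}{1+6\eta}\le\frac{G[\rho']}{1-3\eta}+2\delta A_2^3\,G[r].$$
For $\eta\le1/6$ we have $(1+6\eta)/(1-3\eta)\le1+18\eta$. Using \eqref{e_portal}, which also gives $\rho'\le r$, we conclude that $H[\rho]\le G[\rho]+(19\eta+4A_2^3\delta)G[r]$.
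\end{proof}

\noindent{\it Proof of Theorem~\ref{t_spectral}.}
Let $\eps_0>0$ and let $A=A(\eps_0)$ be given by Lemma~\ref{l_compare}. We show that for every $\delta>0$,
\begin{equation}\label{e_main}
|Q_H-Q_G|\le\delta Q_G\qquad\Longrightarrow\qquad S(H)\le(1+\eps_0+A\delta)^3S(G).
\end{equation}
Put $\theta=\eps_0+A\delta$ and $t=1+\theta$. Evaluating the two forms at the indicator of a vertex $v$ gives $d_H(v)\le t\,d_G(v)$. Apply Lemma~\ref{l_mean} to $tG$ and $H$. In the resulting drawing $\Delta(v)\le2t\,d_G(v)$, so $G[r]\le G[\rho]+2t\sigma(G)$. Lemma~\ref{l_compare} now gives $H[\rho]\le tG[\rho]+2\theta t\sigma(G)$. Hence
$$\cro(H)-t^2\cro(G)\le\tfrac12\bigl(H[\rho]-tG[\rho]\bigr)\le\theta t\,\sigma(G).$$
Together with $\sigma(H)\le t^2\sigma(G)$, this proves \eqref{e_main}.

Part (a) is the case $\eps_0=\delta=1$. For (b), choose first $\eps_0$ and then $\delta$ small enough. The upper bound is \eqref{e_main}. The lower bound is \eqref{e_main} with $G$ and $H$ exchanged, since $|Q_G-Q_H|\le\frac\delta{1-\delta}Q_H$.
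\qed

\section{Proof of Theorem~\ref{t_random}}

The graph $G_p$ need not approximate $pG$ spectrally; for instance, it may have isolated vertices. We show that it does so once a common star of total weight $O(n)$ is added to both graphs. Then we bound the effect of the star on the crossing number.

The first step uses symmetrization and contraction \cite{LT}, with a quadratic offset as in \cite{LRS}. It ends with a duality argument similar to the Grothendieck--Pietsch factorization, which was applied to random graphs in \cite{LLV}.

\begin{lemma}\label{l_sample}
Let $G$ be a graph and $\delta,p\in(0,1]$. With probability at least $1-e^{-n}$ there are numbers $z_v\ge0$ with $\sum_vz_v=O(n/\delta^4)$ such that for all $f\in\mathbb R^V$,
$$|Q_{G_p}(f)-pQ_G(f)|\le\delta\Bigl(pQ_G(f)+\sum_vz_vf(v)^2\Bigr).$$
\end{lemma}

\begin{proof}
Let $\gamma=\delta/10$, and let $(Q,Q')$ be either ordering of the pair $(Q_{G_p},pQ_G)$. We first bound
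$$Y=\sup_{f\colon V\to[0,1]}\bigl((1-\gamma)Q(f)-(1+\gamma)Q'(f)\bigr)=\sup_f\sum_e\bigl(\pm(\xi_e-p)-\gamma(\xi_e+p)\bigr)x_e^2.$$
Here $\xi_e$ indicates that $e$ is kept, the sign depends only on the ordering, and $x_e=f(u)-f(v)\in[-1,1]$ for an arbitrarily oriented edge $e=uv$.

Let $\Phi(y)=e^{\gamma y/4}$. By Jensen's inequality, $\E\,\Phi(Y)$ does not decrease if we replace $p$, in the term of each edge $e$, by an independent copy $\xi'_e$ of $\xi_e$. After this, the terms with $\xi_e=\xi'_e$ are nonpositive and we discard them. Condition on the set $I$ of the remaining edges. We are left with
$$\E\,\Phi\Bigl(\sup_f\sum_{e\in I}(s_e-\gamma)x_e^2\Bigr),$$
where the $s_e$ are independent uniform signs.

For any bounded set of pairs $(a,x)$ with $|x|\le1$, we have
$$\Phi\bigl(\sup(a+x^2)\bigr)+\Phi\bigl(\sup(a-x^2)\bigr)\le\Phi\bigl(\sup(a+2x)\bigr)+\Phi\bigl(\sup(a-2x)\bigr).$$
Indeed, $x^2\le2|x|$ and $x^2-x'^2\le2|x-x'|$. So neither the maximum nor the sum of the two suprema is larger on the left than on the right, and $\Phi$ is convex and increasing. We may therefore replace $s_ex_e^2$ by $2s_ex_e$, one edge at a time.

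The vectors $x=(x_e)_{e\in I}$ lie in a subspace $W$ of dimension at most $n$. If $\Pi$ is the orthogonal projection onto $W$, then $2\langle s,x\rangle-\gamma\|x\|^2\le\|\Pi s\|^2/\gamma$. With a standard Gaussian vector $g$ in $W$,
$$\E\,e^{\|\Pi s\|^2/4}=\E\,e^{\langle g,s\rangle/\sqrt2}\le\E\,e^{\|g\|^2/4}\le2^{n/2}.$$
Thus $\E\,\Phi(Y)\le2^{n/2}$. By Markov's inequality, with probability at least $1-2\cdot2^{n/2}e^{-3n}\ge1-e^{-n}$ we have $Y\le12n/\gamma$ for both orderings. Fix such an outcome.

Let $M$ be the matrix of the form $(1-\gamma)^2Q-(1+\gamma)Q'$. Let $\Sigma$ be any positive semidefinite matrix with diagonal entries at most $1$, and now let $g\in\mathbb R^V$ be a centered Gaussian vector with covariance $\Sigma$. Obtain $\bar g$ by moving each coordinate of $g$ to the nearest point of $[-3/\gamma,3/\gamma]$. We have $|\bar g(u)-\bar g(v)|\le|g(u)-g(v)|$, with equality outside an event of probability at most $2\gamma^2/9$. The Cauchy--Schwarz inequality and the Gaussian fourth moment give
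$$\E(\bar g(u)-\bar g(v))^2\ge\Bigl(1-\sqrt{3\cdot2\gamma^2/9}\Bigr)\E(g(u)-g(v))^2\ge(1-\gamma)\,\E(g(u)-g(v))^2.$$
Consequently
$$\operatorname{tr}(M\Sigma)\le\E\bigl((1-\gamma)Q(\bar g)-(1+\gamma)Q'(\bar g)\bigr)\le(6/\gamma)^2\,Y\le432n/\gamma^3.$$

By semidefinite duality, there is a nonnegative diagonal matrix $D$ of trace at most $432n/\gamma^3$ such that $D-M$ is positive semidefinite. (Both programs are strictly feasible.) Let $y_v$ be the diagonal entries of the sum of the matrices $D$ for the two orderings. Since $\gamma\le1/10$, the two resulting inequalities imply
$$|Q_{G_p}(f)-pQ_G(f)|\le4\gamma\,pQ_G(f)+2\sum_vy_vf(v)^2.$$
Take $z_v=2y_v/\delta$.
\end{proof}

The next lemma is a standard exchange argument.

\begin{lemma}\label{l_insert}
Given a drawing and a set of pairs of its vertices, we can join each pair $u,v$ by a new curve that crosses old edges of total weight $\rho(u,v)$, so that any two new curves have at most one common point.
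\end{lemma}

\begin{proof}
Among the systems of curves that realize the crossing distances, take one with the fewest mutual crossings. If two curves have two common points, exchange their arcs between these points, separate the touchings and cut out loops. Together the two curves cross no more old weight than before, so each still realizes its distance. The number of mutual crossings has dropped, a contradiction.
\end{proof}

Part (b) of the following lemma uses a layering in the manner of Baker \cite{B94}.

\begin{lemma}\label{l_star}
Let $G$ be a graph with $m$ edges. Let $G^+$ be obtained by joining a new vertex to each vertex $v$ with weight $z_v\ge0$, and let $Z=\sum_vz_v$.
\begin{enumerate}
\item[(a)] In some optimal drawing of $G$, every vertex is at crossing distance at most $6m$ from the outer face. Hence $\cro(G^+)\le\cro(G)+6mZ$.
\item[(b)] $\cro(G^+)=O(S(G)+Z^2)$.
\end{enumerate}
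\end{lemma}

\begin{proof}
(a) Draw the components of $G$ optimally and side by side. Any two edges then have at most one common point. For a non-isolated vertex $v$, take a shortest sequence of edges $e_1,\dots,e_t$ such that $e_1$ borders the outer face, consecutive edges have a common point, and $e_t$ ends at $v$. By minimality, every edge $e$ meets at most three of the $e_i$ other than itself. Follow $e_1,\dots,e_t$ closely from the outer face to $v$. This curve crosses $e$ only near those at most three points, and at most twice near each. The bound on $\cro(G^+)$ follows from Lemma~\ref{l_insert}, with the new vertex placed in the outer face.

(b) We may assume that $m>0$. Let $k=\lceil\sqrt{S(G)}\rceil$. Turn the crossings of an optimal drawing into vertices, obtaining a plane graph $P$ with $\sigma(P)=\sigma(G)+16\cro(G)\le16k^2$. Let $\ell(v)$ be the crossing distance of a vertex $v$ of $P$ from the outer face. The ends of an edge $uv$ of $P$ share a face, so $|\ell(u)-\ell(v)|\le d_P(u)+d_P(v)$.

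Partition the integers into intervals of $k$ consecutive numbers, with a uniformly random shift. Group the vertices of $P$ into \emph{layers} according to the interval containing $\ell(v)$. The set $F$ of edges between different layers has expected size at most $\sigma(P)/k\le16k$. Fix a shift with $|F|\le16k$.

Let $v$ lie in the layer of the interval $[a,a+k-1]$, and consider a curve from the outer face to $v$ that crosses $\ell(v)$ edges. Both ends of the $i$th of these edges have $\ell\le i-1$. This edge can therefore lie within the layer of $v$ only if $a<i\le\ell(v)$. So, if we move the drawings of the layers apart and place them side by side, we get a plane drawing of $P-F$ in which every vertex is at crossing distance less than $k$ from the outer face.

By Lemma~\ref{l_insert}, we can add $F$ and the star at cost at most $2k(|F|+Z)+(|F|+Z)^2$. Each vertex of $P$ that came from a crossing can then be removed at the price of at most one crossing. This gives a drawing of $G^+$ of cost $O(k^2+Z^2)$.
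\end{proof}

Finally we need a bound on $\sigma$. Related inequalities appear in \cite{FT08,PST}.

\begin{lemma}\label{l_degrees}
Every graph $G$ satisfies $\sigma(G)=O\bigl(n\sqrt{\cro(G)}+n^2\bigr)$.
\end{lemma}

\begin{proof}
Let $K=8+\sqrt{\cro(G)}/n$. Suppose that $t_j>0$ vertices have degree in $[2^j,2^{j+1})$, and let $\sigma_j$ be their contribution to $\sigma(G)$. A random choice gives a subset $U_j$ of these vertices such that the edges leaving $U_j$ form a bipartite graph $J_j$ with $m_j\ge2^jt_j/4$ edges. Then $\sigma_j\le16\cdot2^jm_j$ and $\sigma_j\le64m_j^2/t_j$. By the first bound, the indices with $m_j<Kn$ contribute at most $32Kn^2$ in total.

If $m_j\ge Kn$, keep each vertex of $U_j$ with probability $a=8n/m_j$ and each other vertex with probability $b=8t_j/m_j$. The crossing number of a bipartite graph is at least its number of edges minus twice its number of vertices. Taking expectations in an optimal drawing of $J_j$, we get $a^2b^2\cro(J_j)\ge abm_j-2(at_j+bn)$. This gives
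$$\cro(J_j)\ge\frac{m_j^3}{128nt_j}\ge2^{-13}K\sigma_j.$$
Every edge lies in at most two of the graphs $J_j$, so $\sum_j\cro(J_j)\le2\cro(G)$. Altogether, $\sigma(G)\le32Kn^2+2^{14}\cro(G)/K$.
\end{proof}

\noindent{\it Proof of Theorem~\ref{t_random}.}
Let $\delta\in(0,1)$ and suppose that the conclusion of Lemma~\ref{l_sample} holds. Add a vertex $o$, joined to each $v$ with weight $z_v$, to both $pG$ and $G_p$. Call the resulting weighted graphs $G^*$ and $H^*$, respectively. Their quadratic forms do not change when a constant is added to $f$, so we may assume that $f(o)=0$. The lemma then says that $|Q_{H^*}-Q_{G^*}|\le\delta Q_{G^*}$. With $Z=\sum_vz_v=O_\delta(n)$, we also have
$$\sigma(G^*)\le2p^2\sigma(G)+3Z^2,\qquad\sigma(H^*)\le2\sigma(G_p)+3Z^2.$$

(a) Take $\delta=1/2$, so that $Q_{G^*}\le Q_{2H^*}$. By Theorem~\ref{t_spectral}(a), Lemma~\ref{l_star}(b) and Lemma~\ref{l_degrees}, in this order,
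$$p^2\cro(G)\le S(G^*)=O(S(H^*))=O\bigl(S(G_p)+n^2\bigr)=O\bigl(\cro(G_p)+n^2\bigr).$$

(b) Take $\delta$ from Theorem~\ref{t_spectral}(b), so that $|S(H^*)-S(G^*)|\le\eps S(G^*)$. Since $d_{H^*}(v)\le2d_{G^*}(v)$ for all $v$, the graph $G_p$ has $O_\eps(pm+n)$ edges. Apply Lemma~\ref{l_star}(a) to $G_p$ with weights $z_v$, and to $G$ with weights $z_v/p$. For any graph on $n$ vertices, $\sigma$ is at most $2n$ times the number of edges. It follows that
$$S(H^*)=\cro(G_p)+O_\eps\bigl(n(pm+n)\bigr),\qquad S(G^*)=p^2\cro(G)+O_\eps\bigl(n(pm+n)\bigr),$$
which completes the proof.
\qed

\section{Proof of Theorem~\ref{t_sharp}}

For part (b) we arrange cliques in a long tube, and add a few edges between its two ends. These edges raise the crossing number by a constant factor, and once they are subdivided, random deletion destroys almost all of them. To detect a constant factor, we need upper and lower bounds in which the cliques make exactly the same contribution.

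Let $\ell\ge1$. The \emph{base graph} $B$ consists of hexagons $C_i=x_{i,1}y_{i,1}x_{i,2}y_{i,2}x_{i,3}y_{i,3}$ for $1\le i\le3\ell$, the edges $y_{i,j}x_{i+1,j}$, a vertex $s$ adjacent to the three $x_{1,j}$, and a vertex $t$ adjacent to the three $y_{3\ell,j}$. It is a $3$-connected cubic planar graph with $N=18\ell+2$ vertices. Two edges are \emph{independent} if they have no common end.

\begin{lemma}\label{l_base}
Every drawing of $B+st$ has at least $\ell/2$ crossings between independent edges.
\end{lemma}

\begin{proof}
For $1\le j\le\ell$, let $W_j$ be the subgraph induced by $C_{3j-2},C_{3j-1},C_{3j}$. Let $a=x_{3j-2,1}$ and $a'=y_{3j,1}$. Contracting the first and last hexagons of $W_j+aa'$ gives the cube with an edge between antipodal vertices, so $W_j+aa'$ is not planar.

In $B+st$ there is a path from $a$ to $a'$ through $st$ whose interior avoids $W_j$. Draw $aa'$ along this path, cutting out loops. If no edge of $W_j$ crossed an edge of $B+st$ independent of it, we would get a drawing of $W_j+aa'$ with no crossing of independent edges. This contradicts the Hanani--Tutte theorem \cite{T70}. The $W_j$ are disjoint, and a crossing involves at most two of them.
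\end{proof}

Let $q\ge1$ be an integer, $h=80q$ and $b=hq$. Let $T$ be the clique $K_{3h}$ together with an apex joined to each of its vertices with weight $q$. Put $\tau=\cro(T)$; clearly $\tau=O(b^2)$. Fix an optimal drawing of $T$ on the sphere. The rotation at the apex orders the vertices of the clique cyclically. Cut this order into three \emph{parts} of $h$ consecutive vertices, and each part into $80$ \emph{blocks} of $q$ consecutive vertices. Remove a small neighborhood of the apex and replace each edge of weight $q$ by $q$ parallel strands. What remains is a drawing in a disc with $\tau$ crossings.

Take a plane drawing of $B$. At each vertex $v$ put a copy of this disc, with a clique $K^v$, so that the three parts face the three edges at $v$. In a corridor along each edge $e$ of $B$, match the blocks of the two facing parts without crossings. Connect the $q^2$ strands of each block to those of its partner so that the two blocks span a $K_{q,q}$, with any two connections crossing at most once. This produces a set $L_e$ of $b$ edges, which we call \emph{links}. We obtain a simple graph $F_0$, drawn with $M$ crossings, where
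\begin{equation}\label{e_upper}
M\le N\tau+\frac{3N}2\cdot80\cdot\frac{q^4}2\le N\tau+\frac{\ell b^2}4 .
\end{equation}
Let $F_1$ be $F_0$ with a further set $L_{st}$ of $b$ links, which join a part of $K^s$ to a part of $K^t$ in the same pattern.

The second half of the next proof borrows an idea from Bokal's work on zip products \cite{Bo}.

\begin{lemma}\label{l_lower}
$\cro(F_1)\ge N\tau+\ell b^2/2$.
\end{lemma}

\begin{proof}
In a drawing of $F_1$, let $X_1,\dots,X_5$ count the crossings between, respectively,
\begin{enumerate}\setlength{\itemsep}{0pt}
\item two edges of the same clique;
\item an edge of a clique and a link with an end in that clique;
\item an edge of a clique and a link with no end in that clique;
\item edges of two different cliques;
\item two links.
\end{enumerate}
Choose, independently and uniformly, a vertex $c_v$ in each $K^v$ and a link in each $L_e$. If $e=uv$ and the chosen link is $xy$ with $x\in K^u$, let $P_e$ be the path $c_uxyc_v$, with repeated vertices suppressed. A link of $L_e$ lies on $P_e$ with probability $1/b$. Since $x$ is uniform in a part, an edge of $K^u$ lies on $P_e$ with probability at most $2/(3h^2)\le1/(80b)$.

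After a small perturbation, the paths $P_e$ form a drawing of $B+st$. The paths of independent edges are vertex-disjoint and are chosen independently. Each clique is used by at most four paths. Taking expectations in Lemma~\ref{l_base} and multiplying by $b^2$, we get
\begin{equation}\label{e_first}
\frac{\ell b^2}2\le X_5+\frac4{80}X_3+\frac{16}{80^2}X_4 .
\end{equation}

Now fix a vertex $v$ of $B$. Let $X_i(v)$ count the crossings of type $i$ that involve an edge of $K^v$, and let $\rho$ be the crossing distance in the drawing of $K^v$ alone. By Lemma~\ref{l_insert}, every point $o$ off this drawing satisfies
$$\tau\le X_1(v)+q\sum_{x\in K^v}\rho(x,o).$$

As $B$ is planar and $3$-connected, the neighbors $u_1,u_2,u_3$ of $v$ lie on a cycle of $B-v$, which they cut into three arcs. Choose $i\in\{1,2,3\}$ uniformly, independently of the other choices, and let $o=c_{u_i}$. Let $x_j$ be the end in $K^v$ of the link chosen for $vu_j$. It is uniform in its part and independent of $o$, so
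$$\tau\le X_1(v)+b\sum_{j=1}^3\E\,\rho(x_j,o).$$
Go from $x_j$ to $c_{u_j}$ along $P_{vu_j}$. If $j\ne i$, continue to $o$ along the paths $P_e$, where $e$ runs through the arc between $u_j$ and $u_i$.

These three routes use no edge of $K^v$, and together they use each $P_e$ at most once. Each arc is used with probability $2/3$. So the expected number of uses is at most $1/b$ for a link with an end in $K^v$, at most $2/(3b)$ for any other link, and at most $3/(80b)$ for an edge of another clique. Therefore $\tau\le X_1(v)+X_2(v)+\frac23X_3(v)+\frac3{80}X_4(v)$. Summing over $v$,
\begin{equation}\label{e_second}
N\tau\le X_1+X_2+\frac23X_3+\frac6{80}X_4 .
\end{equation}
In the sum of \eqref{e_first} and \eqref{e_second}, every $X_i$ has coefficient at most $1$.
\end{proof}

\noindent{\it Proof of Theorem~\ref{t_sharp}.}
Let $q=\lceil m/n\rceil$ and $\ell=\lceil n/q\rceil$.

(a) We follow \cite[Proposition 2]{CKT}. Here $nq^3=o(n^2)$, so we can let $k\to\infty$ slowly enough that $a=\lfloor n/k\rfloor$ satisfies $nq^3=o(a^2)$. Let $H$ be $K_5$ with each edge replaced by $a$ internally disjoint paths of length $k$. Let $G$ be the disjoint union of $H$ and $\ell$ copies of $K_{q+1}$. Choosing one path for each edge of $K_5$ at random, and applying the Hanani--Tutte theorem, shows that $\cro(H)\ge a^2$.

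Each path survives intact with probability $p^k=o(1)$, so with high probability only $o(a)$ of them do. The remains of the other paths are pendant or isolated, and do not affect the crossing number. Hence $\cro(G_p)\le O(nq^3)+o(a^2)=o(\cro(G))$.

(b) Here $q=o(\sqrt n)$, so both $\ell$ and $k=\lceil n/q^2\rceil$ tend to infinity. Obtain $G$ from $F_1$ by subdividing each link of $L_{st}$ into a path of length $k$. It has $\Theta(\ell q+bk)=\Theta(n)$ vertices and $\Theta(\ell q^2+bk)=\Theta(m)$ edges. By \eqref{e_upper} and Lemma~\ref{l_lower}, $\cro(G)\ge M+\ell b^2/4$. Since $M=O(\ell b^2)$, there is an absolute constant $c>0$ with $M\le(1-2c)\cro(G)$.

Let $Y$ be the number of crossings in our drawing of $F_0$ whose two edges both survive. Then $\E Y=p^2M$. Each of the $O(\ell)$ discs and corridors contributes $O(b^2)$ to $Y$, independently of all but $O(1)$ of the others. So $Y$ has variance $O(\ell b^4)$, and with high probability $Y\le p^2M+o(\ell b^2)$.

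As in (a), with high probability only $o(b)$ of the long paths survive intact. The graph $F_0$ has $O(\ell b)$ edges. By Lemmas~\ref{l_insert} and~\ref{l_star}(a), the intact paths can be added to an optimal drawing of $G_p\cap F_0$ with $o(\ell b^2)$ new crossings. Thus, with high probability,
$$\cro(G_p)\le p^2M+o(\ell b^2)\le(1-c)p^2\cro(G).$$
\qed

\section{Concluding remarks}

A recent preprint \cite{OA1} proves the Harary--Hill conjecture, which gives $\cro(K_n)\sim n^4/64$. With this value, our results show that the expanders of the Corollary, and with high probability the graphs $G(n,p)$ with $pn\to\infty$, have crossing number $(1+o(1))m^2/16$.

It is natural to ask whether the quadratic forms in Theorem~\ref{t_spectral} can be replaced by cuts, that is, tested only on functions with values $0$ and $1$. For part (a), Lemma~\ref{l_mean} reduces this to the planar embedding conjecture. The preprint \cite{OA2} proves that conjecture, and so supplies an absolute constant $\gamma$ for the following statement. Theorems \ref{t_spectral}--\ref{t_sharp} use neither of the two preprints.

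\begin{proposition}
Suppose that every planar metric embeds into $L_1$ with distortion at most $\gamma$. Let $G$ and $H$ be weighted graphs on $V$ such that no cut has larger weight in $H$ than in $G$. Then $\cro(H)\le\gamma^2S(G)$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{l_mean} to $\gamma G$ and $H$. Choose one face at each vertex, and let $d(u,v)$ be the dual distance between the faces chosen for $u$ and $v$. Then $\rho\le d\le r$. Every $L_1$ pseudometric on $V$ is a nonnegative combination of cut pseudometrics, so $H[d]\le\gamma G[d]$. The cuts around single vertices give $\Delta(v)\le2\gamma d_G(v)$. Hence $H[\rho]\le\gamma G[\rho]+2\gamma^2\sigma(G)$, and the lemma gives $\cro(H)-\gamma^2\cro(G)\le\gamma^2\sigma(G)$.
\end{proof}

Our proof of part (b) does not carry over to cuts. It relies on the square in $\min(1,r^2/R^2)$, without which the integral over all scales diverges.

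\begin{problem}
Does Theorem~\ref{t_spectral}(b) remain true if we only assume that the weights of each cut in $G$ and in $H$ agree up to a factor $1\pm\delta$?
\end{problem}

The expansion in Lemma~\ref{l_compare} has mass $2^{O(k^7\log k)}$, so our $\delta$ is exponentially small in a power of $1/\eps$.

\begin{problem}
Does Theorem~\ref{t_spectral}(b) hold with $\delta$ polynomial in $\eps$?
\end{problem}

\end{document}
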